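\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\begin{abstract}
We give a short proof of Perelman's theorem that a compact orientable
$3$-manifold, locally volume collapsed under a lower curvature bound, is a
graph manifold. We cover the manifold by local models so that no three of
their boundaries meet, and show by surgery that only graph manifolds have
such covers.
\end{abstract}

\title{Locally collapsed 3-manifolds and covers without triple points}
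\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The Ricci flow proof of the geometrization conjecture ends with a collapsing
theorem, announced by Perelman in \cite[Theorem 7.4]{Perelman}. We prove
this theorem in the formulation of Kleiner and Lott \cite{KL}, both for
closed manifolds and for manifolds with boundary. The proof builds no
fibration out of the collapse. It does not use Alexandrov spaces, simplicial
volume, hyperbolization or the Poincar\'e conjecture.

Below we state the theorem, outline the argument and compare it with earlier
proofs.

\subsection{Statement of results}

\begin{definition}
Let $p$ be a point of a compact Riemannian manifold. If $\sec\ge0$ on the
component of $p$, put $R_p=\infty$. Otherwise exactly one $r>0$ satisfies
$\inf_{B(p,r)}\sec=-r^{-2}$, and we put $R_p=r$. We call $R_p$ the
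\emph{curvature scale} at $p$.
\end{definition}

\begin{definition}
A \emph{graph manifold} is a compact orientable $3$-manifold that can be cut,
along finitely many disjoint tori in its interior, into circle bundles over
compact surfaces.
\end{definition}

Write $c_3=4\pi/3$. The following is \cite[Theorem 1.3]{KL}. The version
with boundary is Theorem \ref{thm-boundary} below.

\begin{theorem}\label{thm-main}
For every integer $K\ge10$ and every function $A:(0,\infty)\to(0,\infty)$
there is a $w_0\in(0,c_3)$ with this property. A closed orientable
Riemannian $3$-manifold $M$ is a graph manifold whenever each $p\in M$
satisfies the following two conditions.
\begin{enumerate}
\item $\vol B(p,R_p)\le w_0R_p^3$.
\item If $w'\in[w_0,c_3)$, $r\le R_p$ and $\vol B(p,r)\ge w'r^3$, then
$|\nabla^k\Rm|\le A(w')\,r^{-(k+2)}$ on $B(p,r)$ for $0\le k\le K$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
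There are three steps.

\subsubsection{A topological criterion} (Section \ref{sec-top}.)
Suppose that $M$ is covered by the interiors of finitely many submanifolds,
each of which is a graph manifold with some balls removed. If no point lies
on the boundaries of three of them, then $M$ is a graph manifold. The proof
is an innermost disk argument.

\subsubsection{Local models} (Sections \ref{sec-models} and \ref{sec-select}.)
By compactness and the soul theorem, each point of $M$ is the center of a
ball which has small volume ratio and is a submanifold of the required kind.
Its topology does not change if its radius is replaced by a slowly varying
function. We select finitely many of these balls which cover $M$.

\subsubsection{Removing triple points} (Section \ref{sec-triple}.)
Three distance functions define a map to $\R^3$ with bounded Jacobian. On a
set of small volume, this map has an image of small measure. So three
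distance spheres with random radii are unlikely to meet in such a set. Since
a large sphere may meet very many small ones, we vary the radii locally. The
Lov\'asz local lemma then removes all triple points at once.

\subsection{What is new}
The earlier proofs are of two kinds. Shioya--Yamaguchi \cite{SY},
Morgan--Tian \cite{MT}, Cao--Ge \cite{CaoGe}, Kleiner--Lott \cite{KL} and,
for orbifolds, Faessler \cite{Faessler} sort the points of $M$ by the shape
of a lower-dimensional approximating space. They construct fibrations near
the various types of points and then make them compatible.
Bessi\`eres--Besson--Boileau--Maillot--Porti \cite{BBBMP} avoid this by a
covering argument. They treat irreducible manifolds with nontrivial
fundamental group, and they rely on Gromov's vanishing theorem and on
Thurston's hyperbolization and Dehn filling theorems.

Our proof is also a covering argument, and \cite{BBBMP} is its closest
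relative. The difference is that we control the boundaries of the covering
sets, instead of the multiplicity of the cover and the fundamental groups of
its members. This makes the topological step elementary and removes the
assumptions on $M$. To our knowledge, the criterion (Theorem \ref{thm-top})
and its use in collapsing are new. All local models are treated alike, and
one small absolute constant $w$ determines $w_0$. In exchange, the graph
structure that we find is not tied to the metric.

\subsection{Sources of the ideas}
The local models of Section \ref{sec-models} are not new. They are a variant
of those in \cite{BBBMP} and \cite[Section 11]{KL}, and they rest on the
critical point theory of Grove--Shiohama \cite{GS}. The use of a slowly
varying scale function comes from \cite[Section 6]{KL}, and our selection of
balls is that of the Besicovitch covering theorem. That small volume allows
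one to lower the dimension of a cover is an idea of Gromov \cite{Gromov},
developed by Guth \cite{Guth} and Papasoglu \cite{Papasoglu}. Random radii
were combined with the local lemma by Gupta--Krauthgamer--Lee \cite{GKL}, in
the study of doubling metric spaces. Section \ref{sec-top} belongs to the
tradition of the Hempel--McMillan theorem on $3$-manifolds covered by three
balls \cite{HM,GGH}.

\section{Notation and conventions}

\subsection{Parameters}
We fix the absolute constants
\begin{equation}\label{eq-constants}
m=151,\qquad n=2\cdot40^3,\qquad
\epsilon=\frac1{2048\,m^3n^5},\qquad w=\frac{\epsilon}{16\cdot10^6}.
\end{equation}
Only $w_0$ depends on $K$ and $A$.

\subsection{Notation}
A \emph{domain} in a $3$-manifold $M$ is a compact $3$-dimensional
submanifold $V$, each of whose boundary components either is a component of
$\D M$ or is disjoint from $\D M$. Its \emph{frontier} is
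$\Fr V=\D V-\D M$, and its \emph{interior} is $\Int V=V-\Fr V$. Domains and
collars of finite differentiability are smoothed without comment. A torus is
\emph{incompressible} if no essential curve on it bounds an embedded disk
whose interior misses the torus.

We write $d_X$ for the distance from a compact set $X$. For
$\theta\in[\pi/2,\pi)$, a nonzero vector at $y\notin X$ is
\emph{$\theta$-outward for $X$} if it makes an angle greater than $\theta$
with every minimizing geodesic from $y$ to $X$. These vectors form an open
set with convex fibers. By the first variation formula, $d_X$ increases at a
rate greater than $|\cos\theta|$ in their direction. The word \emph{outward}
alone means $\frac{2\pi}3$-outward; the rate is then greater than $\frac12$.

\section{Preliminaries}

This section lists the results that we quote. None of them concerns collapse.

\subsection{Comparison and convergence}
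A reference for this subsection is \cite{Petersen}. Call a ball $B(x,r)$
\emph{controlled} if it misses $\D M$ and $\sec\ge-r^{-2}$ on it. A ball of
radius at most $r$ inside a controlled ball of radius $r$ is controlled. For
a controlled ball, the Bishop--Gromov inequality gives
\begin{equation}\label{eq-BG}
\vol B(x,r)\le2\,(r/r')^3\vol B(x,r')\qquad(0<r'\le r).
\end{equation}
If $B(y,10b)$ is controlled, and two minimizing geodesics of length $b$ leave
$y$ at an angle $\theta$ and end at $z$ and $z'$, then Toponogov's theorem
gives
\begin{equation}\label{eq-hinge}
d(z,z')\le2\theta b.
\end{equation}

We use the Cheeger--Gromov compactness theorem in the following form. Let
$(M_\alpha,x_\alpha)$ be pointed compact connected Riemannian $3$-manifolds
with $d(x_\alpha,\D M_\alpha)\to\infty$ and with $\vol B(x_\alpha,1)$ bounded
away from zero. Suppose that for every $L$, the tensors $\nabla^k\Rm$ with
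$k\le K$ are uniformly bounded on $B(x_\alpha,L)$ for large $\alpha$. Then a
subsequence converges, in the pointed $C^K$-topology, to a complete manifold
with a $C^K$ metric.

\subsection{Nonnegative curvature}\label{subsec-nonneg}
Let $N$ be a complete connected orientable $3$-manifold with $\sec\ge0$.

If $N$ is compact, then by Hamilton's theorem \cite{Hamilton} it is
diffeomorphic to an isometric quotient of $S^3$, $S^2\times\R$ or $\R^3$.
Hence it is a Seifert manifold \cite{Scott}. The same holds if the metric is
only a $C^K$-limit of smooth metrics \cite{Simon}.

If $N$ is noncompact, then it has a soul \cite{CG,Petersen}. This is a closed
connected totally geodesic submanifold $S$ such that every point of $N-S$
carries a vector which is $\frac\pi2$-outward for $S$. The proof needs only a
few derivatives of the metric, and $C^K$ with $K\ge10$ is enough.

\subsection{Graph manifolds}
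Seifert manifolds are graph manifolds. So is any orientable manifold obtained
by gluing graph manifolds along boundary tori. We also need three classical
facts, due to Waldhausen \cite{Waldhausen} and Jaco--Shalen and Johannson
\cite{JS,Johannson}; see \cite[Section 2.4]{Matveev} and
\cite[Chapter 1]{Hatcher}.
\begin{enumerate}
\item[(G1)] A connected sum is a graph manifold if and only if both summands
are.
\item[(G2)] An irreducible graph manifold is cut into Seifert manifolds by a
family of disjoint incompressible tori, such that every incompressible torus
can be isotoped off the family.
\item[(G3)] An incompressible torus in an irreducible Seifert manifold is
isotopic either to a union of fibers or to a surface transverse to the
fibers.
\end{enumerate}

\begin{definition}
A \emph{punctured graph manifold} is a compact $3$-manifold, possibly
disconnected, which becomes a graph manifold when its boundary spheres are
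filled with balls. A \emph{graph domain} is a domain which is a punctured
graph manifold.
\end{definition}

\begin{lemma}\label{lem-closure}
The class of punctured graph manifolds is closed under
\begin{enumerate}
\item gluing along boundary components, if the result is orientable;
\item cutting along a sphere or an incompressible torus;
\item attaching a $2$-handle, or cutting along a properly embedded disk.
\end{enumerate}
\end{lemma}

\begin{proof}
After the boundary spheres are filled, gluing or cutting along a sphere forms
or undoes a connected sum, possibly with $S^1\times S^2$. So (G1) gives (1)
and the first half of (2).

Let $T$ be an incompressible torus in a graph manifold $G$. By Kneser's
theorem, surgery on finitely many spheres in $G-T$ makes the manifold cut
along $T$ irreducible. Gluing irreducible manifolds along an incompressible
torus preserves irreducibility. So by (G1) we may assume that $G$ is
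irreducible. By (G2) and (G3), $T$ then lies in a Seifert piece and cuts it
into Seifert manifolds or into $I$-bundles over the torus or the Klein
bottle. These are graph manifolds, which proves (2).

Attaching a $2$-handle along a curve that bounds a disk in the boundary has
the same effect as removing a ball. Attaching it along an essential curve in
a torus amounts to gluing in a solid torus and removing a ball.

Finally, let $V'$ be the result of cutting $V$ along a disk $D$. As $\D V$
consists of spheres and tori, some copy of $D$ lies in a sphere of $\D V'$.
Push this sphere into the interior of $V'$, and cut $V$ along it. If both
copies of $D$ were on the sphere, the result is the disjoint union of $V'$
and a punctured solid torus. Otherwise it is $V'$ with a ball removed. In
both cases (2) shows that $V'$ is a punctured graph manifold.
\end{proof}

\subsection{The local lemma}
The Lov\'asz local lemma \cite{EL} concerns finitely many events, each of
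probability at most $q$. Suppose that each event is independent of the
$\sigma$-algebra generated by all but at most $\Delta$ of the others, where
$\Delta\ge1$ and $4q\Delta\le1$. Then with positive probability none of the
events occurs.

\section{Covers without triple points}\label{sec-top}

In this section $M$ is a compact orientable $3$-manifold whose boundary
consists of tori and may be empty. No metric is involved.

\begin{theorem}\label{thm-top}
Suppose that $M$ is covered by the interiors of finitely many graph domains
$V_j$, and that no point lies in $\Fr V_j$ for three different indices $j$.
Then $M$ is a graph manifold.
\end{theorem}

Surgery on the frontiers would destroy the cover. We therefore keep track of
a weaker property, which survives surgery.

\subsection{Enclosed domains}
Call a domain \emph{enclosed} if it lies in the interior of a graph domain.
This property is invariant under isotopy and passes to smaller domains.

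\begin{lemma}\label{lem-handle}
Let $Q$ be an enclosed domain, and let $D\subset M-\D M$ be a disk with
$D\cap Q=\D D$. Then the domain obtained by attaching a $2$-handle to $Q$
along $D$ is enclosed.
\end{lemma}

\begin{proof}
Choose a graph domain $V$ with $Q\subset\Int V$ and with $\Fr V$ transverse
to $D$, so that $D\cap\Fr V$ consists of as few circles as possible. Suppose
that there is such a circle. An innermost one bounds a disk $D'\subset D$
which misses $Q$ and meets $\Fr V$ only in $\D D'$. If $D'\subset V$, cut $V$
along $D'$. Otherwise attach a thin $2$-handle to $V$ along $D'$. By Lemma
\ref{lem-closure}(3), the result is a graph domain. It still contains $Q$ in
its interior, and its frontier meets $D$ in fewer circles. This is a
contradiction, so $Q\cup D\subset\Int V$.
\end{proof}

\subsection{Surgery on surface systems}
A \emph{system} $F$ is a finite family of embedded spheres and tori in
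$M-\D M$, pairwise transverse, no three of which have a common point. We also
write $F$ for their union. The \emph{double curves} of $F$ are the components
of the pairwise intersections; they are disjoint circles. The \emph{pieces}
of $F$ are the components of the complement of an open regular neighborhood
of $F$. We call $F$ \emph{admissible} if all its pieces are enclosed.

\begin{lemma}\label{lem-surgery}
Let $S$ be a surface of an admissible system $F$, and let $D\subset M-\D M$
be a disk with $D\cap S=\D D$. Assume one of the following.
\begin{enumerate}
\item[(a)] $F$ has no double curves, and $D\cap F=\D D$.
\item[(b)] $D$ lies in another surface of $F$, and its interior meets no
double curve.
\end{enumerate}
Then surgery on $S$ along $D$ gives an admissible system.
\end{lemma}

\begin{proof}
Thicken $D=D\times\{0\}$ to a thin cylinder $D\times[-1,1]$. We arrange that
it meets $F$ only in the annulus $\D D\times[-1,1]\subset S$ and, in case
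(b), in $D\times\{0\}$. The surgery replaces this annulus in $S$ by the disks
$D\times\{\pm1\}$. The new surfaces are spheres and tori, so we get a system
$F'$.

Put $F^+=F\cup(D\times[-1,1])$, and define its pieces in the same way. Up to
isotopy, each of them lies in a piece of $F$, so it is enclosed. To obtain
$M-F'$ from $M-F^+$, one adds the slab over $(-1,1)$ in case (a), and the two
slabs over $(-1,0)$ and $(0,1)$ in case (b). Each slab is attached along its
annular side. Hence every piece of $F'$ is a piece of $F^+$ with at most two
$2$-handles attached, and Lemma \ref{lem-handle} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm-top}}
Both hypotheses persist under small isotopies of the $V_j$. So we may assume
that the components of the frontiers form a system. A piece of this system is
connected, misses every frontier and meets some $\Int V_j$. It therefore lies
in $\Int V_j$. Thus an admissible system exists.

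\emph{Step 1. There is an admissible system without double curves.}
Let $F$ be an admissible system with as few double curves as possible. No
double curve bounds a disk in a surface of $F$. Indeed, surgery along an
innermost such disk would remove a double curve, and Lemma
\ref{lem-surgery}(b) would contradict minimality. So every surface that meets
another is a torus, and the double curves cut it into annuli.

Let $P$ be a regular neighborhood of $F$. A component of $P$ that contains no
double curve is $S^2\times I$ or $T^2\times I$. Any other component consists
of solid tori around the double curves, together with thickened annuli
attached to them along longitudinal annuli. Such a component is a circle
bundle over a surface. Hence $P$ is a graph domain, and $\Fr P$ is a system
without double curves. Each piece of $\Fr P$ lies in $\Int P$ or in a piece
of $F$. So $\Fr P$ is admissible.

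\emph{Step 2. The tori can be taken incompressible.}
Among admissible systems without double curves, let $F$ now have as few tori
as possible. Suppose that one of its tori is compressible in $M$. Choose a
compressing disk $D$ for a torus of $F$, whose interior meets $F$
transversely in as few circles as possible.

None of these circles bounds a disk in $F$. Otherwise we could take an
innermost such disk in $F$ and use it to replace a subdisk of $D$, which
would reduce the number of circles. So if there were any circles, one that is
innermost in $D$ would bound a compressing disk whose interior misses $F$.
By minimality, $D\cap F=\D D$. Surgery along $D$ now turns a torus into a
sphere, and Lemma \ref{lem-surgery}(a) contradicts the choice of $F$.

\emph{Step 3. Conclusion.}
Let $Q$ be a piece of $F$, and let $V$ be a graph domain with
$Q\subset\Int V$. The frontier of $Q$ consists of spheres and of tori that
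are incompressible in $M$, hence in $V$. Since $Q$ is a component of $V$ cut
along $\Fr Q$, Lemma \ref{lem-closure}(2) shows that $Q$ is a punctured graph
manifold. By Lemma \ref{lem-closure}(1), so is $M$. As $\D M$ contains no
sphere, $M$ is a graph manifold. \qed

\section{Local models}\label{sec-models}

From now on $M$ is a compact connected orientable Riemannian $3$-manifold.

\subsection{Models and their perturbations}
An \emph{outer collar} of a domain $W$ is an embedded product
$C=\Fr W\times[0,1]\subset M-\D M$ with $C\cap W=\Fr W\times\{0\}=\Fr W$. It
is \emph{outward for $X$} if the tangent vectors of its intervals are.

\begin{definition}
Let $X\subset M$ be compact and let $\rho>0$. The pair $(X,\rho)$ is a
\emph{model} if there is a graph domain $W$, with a nonempty outer collar $C$
that is outward for $X$, such that
\[
W\subset\{d_X<\rho\}\qquad\text{and}\qquad
\{d_X\le2\rho\}\subset\Int(W\cup C).
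\]
\end{definition}

\begin{lemma}\label{lem-perturb}
Let $(X,\rho)$ be a model. Let $h$ be a $\frac14$-Lipschitz function on $M$
with $0\le h\le(\rho+d_X)/100$, and put $Z=\{d_X=\rho+h\}$. Then every
neighborhood of $Z$ contains the frontier of a graph domain whose interior
contains $\{d_X\le\rho\}$.
\end{lemma}

\begin{proof}
The function $u=d_X-\rho-h$ is negative on $W$. It is positive outside
$\Int(W\cup C)$, where $d_X>2\rho$. Along the intervals of $C$ it increases
at a rate of at least $\frac14$. Hence $Z$ is the graph of a continuous
function $\Fr W\to(0,1)$, and $\{u\le0\}$ is the union of $W$ with the part
of $C$ on or below this graph. A slightly larger smooth function defines in
the same way a domain diffeomorphic to $W$. Its interior contains
$\{u\le0\}$, and so contains $\{d_X\le\rho\}$.
\end{proof}

\subsection{Large balls in nonnegative curvature}

\begin{lemma}\label{lem-soul}
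Let $N$ be a complete connected noncompact orientable $3$-manifold with a
$C^K$ metric of nonnegative curvature, and let $x\in N$. For all large $L$
there is a graph domain $W\subset B(x,L)$, with a nonempty outer collar $C$
that is outward for $x$, such that
$\overline{B(x,4L)}\subset\Int(W\cup C)$.
\end{lemma}

\begin{proof}
Let $S$ be a soul. We claim that every point outside some compact set carries
a vector which is outward for both $x$ and $S$. Suppose that this fails at
points $y_k$ with $\ell_k=d(x,y_k)\to\infty$. After passing to a subsequence,
minimizing geodesics from $x$ to $y_k$ converge to a ray $\gamma$. Put
$z_k=\gamma(2\ell_k)$. Toponogov's theorem gives
$d(y_k,\gamma(\ell_k))=o(\ell_k)$. Therefore, uniformly for
$q\in S\cup\{x\}$,
\[
d(y_k,z_k)=\ell_k+o(\ell_k),\quad d(q,y_k)=\ell_k+O(1),\quad
d(q,z_k)=2\ell_k+O(1).
\]
So the comparison angle at $y_k$ between $q$ and $z_k$ tends to $\pi$. By
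Toponogov's theorem again, for large $k$ the direction of a minimizing
geodesic from $y_k$ to $z_k$ is outward for $x$ and for $S$. This proves the
claim.

A partition of unity now gives a unit vector field $\xi$ on $N-S$ which is
$\frac\pi2$-outward for $S$ everywhere, and outward for $x$ outside a compact
set. Let $W_0$ be a small closed metric tubular neighborhood of $S$. Along
$\xi$ the function $d_S$ increases, at a rate which is bounded below on
compact subsets of $N-S$. So the flow of $\xi$ identifies $N-\Int W_0$ with
$\D W_0\times[0,\infty)$.

Take $L$ so large that $W_0\subset B(x,L/4)$ and $\xi$ is outward for $x$
outside $B(x,L/4)$. Then each flow line meets each of the spheres
$\{d_x=L/2\}$ and $\{d_x=5L\}$ exactly once. These spheres are thus graphs of
continuous functions on $\D W_0$. Approximate them by smooth graphs. Let $W$
be the domain bounded by the first, and let $C$ be the region between the
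two, ruled by the flow lines.

The domain $W$ is diffeomorphic to $W_0$, which is an orientable disk bundle
over $S$. So it is a ball, a solid torus, or an $I$-bundle over $S^2$,
$\R P^2$, the torus or the Klein bottle. The $I$-bundles over $S^2$ and
$\R P^2$ are punctured copies of $S^3$ and $\R P^3$. Those over the torus and
the Klein bottle are circle bundles over the annulus and the M\"obius band.
In every case $W$ is a graph domain.
\end{proof}

\subsection{Existence of model balls}

\begin{definition}
A ball $B(x,\rho)\subset M$ is a \emph{model ball} if $\rho$ is an integral
power of $2$, the ball $B(x,100\rho)$ is controlled,
$\vol B(x,\rho)\le w\rho^3$, and $(\{x\},\rho)$ is a model.
\end{definition}

The next proposition is the only place where the derivative bounds are used.

\begin{proposition}\label{prop-models}
The following holds if $w_0$ is small enough in terms of $K$ and $A$. Suppose
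that $M$ is not a graph manifold. Let $p\in M$ satisfy
$R_p\le d(p,\D M)$ and conditions (1) and (2) of Theorem \ref{thm-main}.
Then $p$ is the center of a model ball.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $(M_\alpha,p_\alpha)$ with
$w_0=w_{0,\alpha}\to0$. The number $R_\alpha=R_{p_\alpha}$ is finite.
Otherwise $M_\alpha$ would be closed and nonnegatively curved, hence a graph
manifold by Subsection \ref{subsec-nonneg}.

The ratio $r^{-3}\vol B(p_\alpha,r)$ tends to $c_3$ as $r\to0$, and is at
most $w_{0,\alpha}$ at $r=R_\alpha$. For large $\alpha$ it therefore equals
$w/2$ at some $r_\alpha<R_\alpha$. Rescale $M_\alpha$ so that $r_\alpha=1$.
Then
\[
w/2=\vol B(p_\alpha,1)\le w_{0,\alpha}R_\alpha^3,
\]
so $R_\alpha\to\infty$. For fixed $L\ge1$ and large $\alpha$, condition (2)
applies with $r=L$ and $w'=w/(2L^3)$. It bounds the curvature and its first
$K$ derivatives on $B(p_\alpha,L)$. Hence a subsequence converges in the
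pointed $C^K$-topology to a complete orientable manifold $(N,x)$ with
$\sec\ge0$.

If $N$ were compact, then $M_\alpha$ would be diffeomorphic to $N$ for large
$\alpha$, and so would be a graph manifold. Thus $N$ is noncompact. Choose
$L\ge1$, $W$ and $C$ as in Lemma \ref{lem-soul}, and transfer $W$ and $C$ to
$M_\alpha$ by the approximating embeddings. The inclusions in the lemma
persist for large $\alpha$. So does the outwardness of $C$, because
minimizing geodesics from points of $C$ to $p_\alpha$ subconverge, with their
initial vectors, to minimizing geodesics to $x$.

Hence for large $\alpha$, the pair $(\{p_\alpha\},\rho)$ is a model for every
$\rho\in[L,2L]$. Once $R_\alpha\ge200L$, the ball $B(p_\alpha,100\rho)$ is
controlled, and \eqref{eq-BG} gives $\vol B(p_\alpha,\rho)\le w\rho^3$. Some
$\rho\in[L,2L]$ is a power of $2$ in the original metric. This gives a model
ball centered at $p_\alpha$, which is a contradiction.
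\end{proof}

\section{Selection of balls and the scale function}\label{sec-select}

Let $M_0\subset M-\D M$ be a nonempty compact set, each point of which is the
center of a model ball.

\subsection{Selection of balls}
The radii of the model balls centered in $M_0$ are less than $\diam M$, since
the collar of a model is nonempty. They are bounded away from zero, since
$M_0$ is compact and $w<c_3$. Being powers of $2$, they take only finitely
many values.

Choose model balls $B(x_j,\rho_j)$ one after another. At each stage, take one
of largest radius among those whose center lies in $M_0$ and outside the
balls already chosen. The radii do not increase, so
\begin{equation}\label{eq-separated}
d(x_i,x_j)\ge\max(\rho_i,\rho_j)\qquad(i\ne j).
\end{equation}
The process therefore stops, and the chosen balls cover $M_0$.

\subsection{The scale function}
Write $d_j=d_{x_j}$. Define the \emph{scale function} $s$ and the
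\emph{shells} $\Sigma_j$ by
\begin{equation}\label{eq-scale}
s=\frac1{100}\min_j(\rho_j+d_j),\qquad
\Sigma_j=\{\rho_j\le d_j\le\rho_j+s\}.
\end{equation}
The function $s$ is positive and $\frac1{100}$-Lipschitz. On $\Sigma_j$ we
have $100s\le2\rho_j+s$, and so $s\le\rho_j/4$. In particular
$\Sigma_j\subset B(x_j,2\rho_j)$.

\begin{lemma}\label{lem-mult}
No point lies in more than $150$ of the shells.
\end{lemma}

\begin{proof}
Fix $y$. For each shell $\Sigma_j$ containing $y$, choose a minimizing
geodesic from $y$ to $x_j$. Consider two of them, leading to $x_i$ and $x_j$.
Let their lengths be $a=d_i(y)$ and $b=d_j(y)$, labelled so that $a\ge b$,
and let $\theta$ be the angle between them. The ball $B(y,10b)$ lies in
$B(x_j,100\rho_j)$ and is controlled. Apply \eqref{eq-hinge} to the points at
distance $b$ along the two geodesics. Together with \eqref{eq-separated},
this gives
\[
a-s(y)\le\rho_i\le d(x_i,x_j)\le a-b+2\theta b.
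\]
Since $s(y)\le\rho_j/4\le b/4$, we get $\theta>\frac13$. The unit $2$-sphere
contains at most $150$ disjoint caps of radius $\frac16$.
\end{proof}

\begin{lemma}\label{lem-volume}
If $y\in B(x_i,2\rho_i)$ for some $i$, then $B(y,100s(y))$ is controlled and
$\vol B(y,s(y))\le\epsilon\,s(y)^3$.
\end{lemma}

\begin{proof}
Put $\sigma=100s(y)$, so that $\sigma\le3\rho_i$. Choose $j$ with
$\sigma=\rho_j+d_j(y)$. Then $\rho_j\le\sigma$ and
\[
B(y,\sigma)\subset B(x_j,2\sigma)\subset B(x_i,11\rho_i).
\]
The first two balls are therefore controlled. By \eqref{eq-BG},
\[
\vol B(y,s(y))\le\vol B(x_j,2\sigma)
\le2\Big(\frac{2\sigma}{\rho_j}\Big)^3w\rho_j^3
=16\,w\sigma^3=\epsilon\,s(y)^3.\qedhere
\]
\end{proof}

\section{Removing triple points}\label{sec-triple}

We state the result for general Lipschitz functions $d_j$, so that it also
applies to the distance from a boundary component.

\begin{proposition}\label{prop-triple}
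Let $s$ be a positive $\frac1{100}$-Lipschitz function on $M$. Let $d_j$ be
finitely many $1$-Lipschitz functions, let $\rho_j>0$, and put
$\Sigma_j=\{\rho_j\le d_j\le\rho_j+s\}$. Assume that
\begin{enumerate}
\item no point lies in more than $m$ of the sets $\Sigma_j$, and
\item for every $y\in\bigcup_j\Sigma_j$, the ball $B(y,100s(y))$ is
controlled and $\vol B(y,s(y))\le\epsilon\,s(y)^3$.
\end{enumerate}
Then there are $\frac14$-Lipschitz functions $h_j$ with $0\le h_j\le s$, such
that no point lies in three of the sets $Z_j=\{d_j=\rho_j+h_j\}$.
\end{proposition}

\begin{proof}
\emph{Step 1. A net.}
Choose a maximal family of points $y_a\in\bigcup_j\Sigma_j$ such that the
balls $B(y_a,s_a/3)$ are disjoint, where $s_a=s(y_a)$. The family is finite.
By maximality and the Lipschitz bound on $s$, the balls $B_a=B(y_a,s_a)$
cover $\bigcup_j\Sigma_j$.

Call $a$ and $b$ \emph{neighbors} if the closed balls of radii $2s_a$ and
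$2s_b$ around $y_a$ and $y_b$ meet; this includes $a=b$. In that case
$\frac{49}{51}\le s_b/s_a\le\frac{51}{49}$. As $b$ runs over the neighbors of
$a$, the balls $B(y_b,s_a/4)$ are therefore disjoint, and
\[
B(y_b,s_a/4)\subset B(y_a,5s_a)\subset B(y_b,10s_a)\subset B(y_a,100s_a).
\]
By \eqref{eq-BG}, each $B(y_b,s_a/4)$ fills at least the fraction $1/n$ of
the volume of $B(y_a,5s_a)$. So $a$ has at most $n$ neighbors.

\emph{Step 2. Random perturbations.}
Put
\[
\phi_a=\min\big(s_a,\ \max(0,\,2s_a-d_{y_a})\big).
\]
This function is $1$-Lipschitz, equals $s_a$ on $B_a$, and vanishes outside
$B(y_a,2s_a)$. It satisfies $0\le\phi_a\le2s$. Let $t_{aj}$ be independent
random variables, each uniformly distributed in $[0,\frac1{4n}]$, and set
\[
h_j=\sum_at_{aj}\,\phi_a .
\]
Each point lies in the supports of at most $n$ of the $\phi_a$. Hence, for
all values of the variables, $h_j$ is $\frac14$-Lipschitz and
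$0\le h_j\le s$. In particular $Z_j\subset\Sigma_j$.

\emph{Step 3. A triple point in $B_a$ is unlikely.}
Let $E_a$ be the event that some point of $B_a$ lies in three of the sets
$Z_j$. Fix distinct indices $i,j,k$, and fix all the variables except
$t_{ai}$, $t_{aj}$ and $t_{ak}$. For $l\in\{i,j,k\}$ put
\[
g_l=\frac1{s_a}\Big(d_l-\rho_l-\sum_{b\ne a}t_{bl}\,\phi_b\Big).
\]
This function is $(2/s_a)$-Lipschitz. A point $y\in B_a$ lies in $Z_l$
exactly when $g_l(y)=t_{al}$. So if $Z_i\cap Z_j\cap Z_k$ meets $B_a$, then
$(t_{ai},t_{aj},t_{ak})$ lies in the image of
$B_a\cap\Sigma_i\cap\Sigma_j\cap\Sigma_k$ under the map $(g_i,g_j,g_k)$. The
Jacobian of this map is at most $8/s_a^3$ in absolute value. By the area
formula, the probability that $Z_i\cap Z_j\cap Z_k$ meets $B_a$ is at most
\[
(4n)^3\cdot\frac8{s_a^3}\cdot
\vol(B_a\cap\Sigma_i\cap\Sigma_j\cap\Sigma_k).
\]
This bound does not depend on the variables that were fixed. Now sum over all
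triples. By (1), each point of $B_a$ is counted at most $m^3$ times. So (2)
and \eqref{eq-constants} give
\[
\operatorname{Prob}(E_a)\le512\,m^3n^3\,\frac{\vol B_a}{s_a^3}
\le512\,m^3n^3\epsilon=\frac1{4n^2}.
\]

\emph{Step 4. Conclusion.}
The event $E_a$ depends only on the variables $t_{bj}$ for which $b$ is a
neighbor of $a$. It is therefore independent of the family of all $E_{a'}$
such that $a$ and $a'$ have no common neighbor. This family omits at most
$n^2$ events. By the local lemma, there are values of the variables for which
no $E_a$ occurs. Since the balls $B_a$ cover every $Z_j$, the proposition
follows.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-closed}

Take $w_0$ from Proposition \ref{prop-models}. The hypotheses pass to the
components of $M$, so we may assume that $M$ is connected. Suppose that $M$
is not a graph manifold. Then every point is the center of a model ball.

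Carry out the construction of Section \ref{sec-select} with $M_0=M$. Lemmas
\ref{lem-mult} and \ref{lem-volume} are the hypotheses of Proposition
\ref{prop-triple}, which provides functions $h_j$ and compact sets $Z_j$. As
no three of the $Z_j$ meet, they have neighborhoods $U_j$ no three of which
meet. By \eqref{eq-scale}, we have $h_j\le s\le(\rho_j+d_j)/100$. So Lemma
\ref{lem-perturb} gives graph domains $V_j$ with
\[
B(x_j,\rho_j)\subset\Int V_j\qquad\text{and}\qquad\Fr V_j\subset U_j.
\]
Their interiors cover $M$, and no three of their frontiers meet. By Theorem
\ref{thm-top}, $M$ is a graph manifold. This contradiction proves Theorem
\ref{thm-main}. \qed

\section{Manifolds with boundary}

A \emph{cusp} is a manifold $T^2\times[0,\infty)$ with a metric
$dz^2+e^{-z}g_{T^2}$, where $g_{T^2}$ is flat. Its curvature is $-\frac14$.
The following is \cite[Theorem 16.1]{KL}, the form of the theorem that is
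applied to the thin part of a Ricci flow.

\begin{theorem}\label{thm-boundary}
For every integer $K\ge10$ and every function $A:(0,\infty)\to(0,\infty)$
there is a $w_0\in(0,c_3)$ with this property. A compact connected orientable
Riemannian $3$-manifold $(M,g)$ is a graph manifold whenever it satisfies the
following conditions.
\begin{enumerate}
\item[(a)] Every component of $\D M$ has diameter at most $w_0$.
\item[(b)] For every component $X$ of $\D M$ there are a cusp and a
$C^{K+1}$-embedding $e:(\{z<100\},\{z=0\})\to(M,X)$, such that $e^*g$ is
$w_0$-close to the cusp metric in the $C^K$-norm.
\item[(c)] Condition (1) of Theorem \ref{thm-main} holds at every $p$ with
$d(p,\D M)\ge10$.
\item[(d)] Condition (2) of Theorem \ref{thm-main} holds at every $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main} we may assume that $\D M\ne\emptyset$. Suppose that
$M$ is not a graph manifold. We add one model for each boundary component and
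repeat the argument of Section \ref{sec-closed}.

\emph{Step 1. The boundary models.}
Let $X$ be a component of $\D M$. By (b) it is a torus. If $w_0$ is small,
then on $e(\{z\le90\})$ we have $\sec<-\frac15$ and $|d_X-z|<1$, while
$d_X>89$ outside this set. In particular, distinct boundary components are
more than $89$ apart.

A minimizing geodesic from a point of $e(\{10\le z\le50\})$ to $X$ has length
at most $51$ and meets $X$ orthogonally. Lift it to the universal cover of
the cusp. Geodesics depend continuously on the metric, so for small $w_0$ the
lift is $C^1$-close to a vertical line, uniformly over all cusps. Hence
$\D/\D z$ is outward for $X$ on this region. Taking $W=e(\{z\le10\})$ and
$C=e(\{10\le z\le50\})$, we see that $(X,20)$ is a model.

\emph{Step 2. The interior models.}
Put $M_0=\{d_{\D M}\ge10\}$. Let $p\in M_0$ and $\ell=d(p,\D M)$. The ball
$B(p,\ell-1)$ has radius at least $9$ and contains a point where
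$\sec<-\frac15$. Hence $R_p\le\ell-1$. By (c), (d) and Proposition
\ref{prop-models}, $p$ is the center of a model ball. Section
\ref{sec-select} now provides balls $B(x_j,\rho_j)$ covering $M_0$, a scale
function $s$ and shells $\Sigma_j$.

\emph{Step 3. The boundary shells.}
For a component $X$ of $\D M$, pick a point $p$ with $d_X(p)=10$. It belongs
to $M_0$, so it lies in some $B(x_i,\rho_i)$. Since $\sec<-\frac15$ at $p$
and $B(x_i,100\rho_i)$ is controlled, we have $\rho_i<1$. Using (a) with
$w_0\le1$, we find that for every $y\in M$,
\begin{equation}\label{eq-boundaryscale}
100s(y)\le\rho_i+d_i(y)\le2+d(y,p)\le20+d_X(y).
\end{equation}
It follows that $\Sigma_X=\{20\le d_X\le20+s\}$ lies in
$\{20\le d_X\le21\}$. So the sets $\Sigma_X$ are pairwise disjoint and are
contained in $M_0$. By Lemma \ref{lem-mult}, no point lies in more than
$151=m$ of the sets $\Sigma_j$ and $\Sigma_X$. Lemma \ref{lem-volume} applies
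at every point of these sets.

\emph{Step 4. Conclusion.}
Apply Proposition \ref{prop-triple} to the pairs $(d_j,\rho_j)$ together with
the pairs $(d_X,20)$. By \eqref{eq-scale} and \eqref{eq-boundaryscale}, Lemma
\ref{lem-perturb} applies to all the resulting perturbations. As in Section
\ref{sec-closed}, we obtain graph domains no three of whose frontiers meet.
Their interiors contain the sets $B(x_j,\rho_j)$ and $\{d_X\le20\}$, which
cover $M$. By Theorem \ref{thm-top}, $M$ is a graph manifold. This
contradiction completes the proof.
\end{proof}

\begin{thebibliography}{BBBMP}

\bibitem[BBBMP]{BBBMP} L. Bessi\`eres, G. Besson, M. Boileau, S. Maillot and
J. Porti, \emph{Collapsing irreducible 3-manifolds with nontrivial
fundamental group}, Invent. Math. 179 (2010), 435--460; see also
arXiv:0706.2065.

\bibitem[CaG]{CaoGe} J. Cao and J. Ge, \emph{A simple proof of Perelman's
collapsing theorem for 3-manifolds}, J. Geom. Anal. 21 (2011);
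arXiv:1003.2215.

\bibitem[ChG]{CG} J. Cheeger and D. Gromoll, \emph{On the structure of
complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972),
413--443.

\bibitem[EL]{EL} P. Erd\H os and L. Lov\'asz, \emph{Problems and results on
3-chromatic hypergraphs and some related questions}, in Infinite and Finite
Sets, North-Holland, 1975, 609--627.

\bibitem[Fa]{Faessler} D. Faessler, \emph{On the topology of locally volume
collapsed Riemannian 3-orbifolds}, arXiv:1101.3644.

\bibitem[GGH]{GGH} J. C. G\'omez-Larra\~naga, F. Gonz\'alez-Acu\~na and
W. Heil, \emph{A note on Hempel--McMillan coverings of 3-manifolds}, Topology
Appl. 154 (2007).

\bibitem[Gr]{Gromov} M. Gromov, \emph{Volume and bounded cohomology}, Publ.
Math. IH\'ES 56 (1982), 5--99.

\bibitem[GS]{GS} K. Grove and K. Shiohama, \emph{A generalized sphere
theorem}, Ann. of Math. 106 (1977), 201--211.

\bibitem[GKL]{GKL} A. Gupta, R. Krauthgamer and J. R. Lee, \emph{Bounded
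geometries, fractals, and low-distortion embeddings}, Proc. 44th IEEE FOCS
(2003), 534--543.

\bibitem[Gu]{Guth} L. Guth, \emph{Volumes of balls in Riemannian manifolds
and Uryson width}, J. Topol. Anal. 9 (2017); arXiv:1504.07886.

\bibitem[Ham]{Hamilton} R. Hamilton, \emph{Four-manifolds with positive
curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem[Hat]{Hatcher} A. Hatcher, \emph{Notes on Basic 3-Manifold Topology}.

\bibitem[HM]{HM} J. Hempel and D. R. McMillan, \emph{Covering three-manifolds
with open cells}, Fund. Math. 64 (1969), 99--104.

\bibitem[JS]{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in
3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem[Jo]{Johannson} K. Johannson, \emph{Homotopy Equivalences of
3-Manifolds with Boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[KL]{KL} B. Kleiner and J. Lott, \emph{Locally collapsed
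3-manifolds}, Ast\'erisque 365 (2014), 7--99; arXiv:1005.5106.

\bibitem[Ma]{Matveev} S. Matveev, \emph{Algorithmic Topology and
Classification of 3-Manifolds}, Springer, 2003.

\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{The Geometrization Conjecture},
Clay Math. Monographs 5, Amer. Math. Soc., 2014.

\bibitem[Pa]{Papasoglu} P. Papasoglu, \emph{Uryson width and volume}, Geom.
Funct. Anal. 30 (2020); arXiv:1909.03738.

\bibitem[Per]{Perelman} G. Perelman, \emph{Ricci flow with surgery on
three-manifolds}, arXiv:math/0303109.

\bibitem[Pet]{Petersen} P. Petersen, \emph{Riemannian Geometry}, 3rd ed.,
Springer, 2016.

\bibitem[Sc]{Scott} P. Scott, \emph{The geometries of 3-manifolds}, Bull.
London Math. Soc. 15 (1983), 401--487.

\bibitem[SY]{SY} T. Shioya and T. Yamaguchi, \emph{Volume collapsed
three-manifolds with a lower curvature bound}, Math. Ann. 333 (2005),
131--155.

\bibitem[Si]{Simon} M. Simon, \emph{Ricci flow of almost non-negatively
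curved three manifolds}, J. Reine Angew. Math. 630 (2009);
arXiv:math/0612095.

\bibitem[Wa]{Waldhausen} F. Waldhausen, \emph{Eine Klasse von
3-dimensionalen Mannigfaltigkeiten I, II}, Invent. Math. 3 (1967), 308--333,
and 4 (1967), 87--117.

\end{thebibliography}
\end{document}
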